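\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\V{\mathcal V}
\def\g{\mathsf g}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\supp{\operatorname{supp}}

\begin{document}
\title[Multi-trace boundary conditions]{Global Well-Posedness of Multi-Trace Boundary Conditions on Asymptotically Anti-de Sitter Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Klein--Gordon equation with mass $m^2=\nu^2-d^2/4$, $0<\nu<1$, on an asymptotically anti-de Sitter spacetime of dimension $d+1$, under the nonlinear condition $\beta=W'(\alpha)$ at conformal infinity. The metric may depend on time and need not have any symmetry. For $\nu<1/2$ we prove global well-posedness in the energy space for every polynomial $W$ that is bounded below, including all energy-supercritical degrees, and more generally for semiconvex $W$ of power growth. For every $\nu>1/2$ we show that uniqueness can fail for a convex $W$. Under a growth restriction we obtain well-posedness for all $\nu$. The proof uses a bounded function of the generator of dilations normal to the boundary. When $\nu<1/2$, this function can be chosen so that the nonlinearity enters an $H^{1/2}$ estimate only through its monotonicity.
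\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real solutions of the Klein--Gordon equation
\begin{equation}\label{KG}
\Box_g\phi-m^2\phi=0,\qquad m^2=\nu^2-\frac{d^2}{4},\qquad 0<\nu<1,
\end{equation}
on an asymptotically anti-de Sitter (AdS) spacetime of dimension $d+1\ge3$. By this we mean the following. We have $\M=\R_t\times\Sigma$, where $\Sigma$ is a compact manifold with boundary and $x$ is a defining function of $\partial\Sigma$. The metric is $g=x^{-2}\bar g$, where $\bar g$ is smooth up to the boundary, has signature $(-,+,\dots,+)$, and makes $\dd t$ and $\partial_t$ timelike. In a collar $\R\times[0,x_0)\times\partial\Sigma$ it has the Fefferman--Graham form
\begin{equation}\label{FG}
\bar g=\dd x^2+h_x,\qquad h_x=h_0+O(x^2),
\end{equation}
where $h_x$ is a family of Lorentzian metrics on $\partial\M$. Global AdS is the basic example.

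Near the boundary, solutions behave like $\alpha x^{d/2-\nu}+\beta x^{d/2+\nu}$, with $\alpha,\beta$ functions on $\partial\M$. We impose the \emph{multi-trace boundary condition}
\begin{equation}\label{BC}
\beta=W'(\alpha).
\end{equation}
Set
\[
\phi=x^{d/2-\nu}u,\qquad a=1-2\nu,\qquad
q=x^{-2}\bigl(m^2-x^{\nu-d/2}\Box_gx^{d/2-\nu}\bigr).
\]
In the collar $q=(\nu-\frac d2)x^{-1}\Box_{\bar g}x$, so $q$ is smooth on $\M$ by \eqref{FG}. The problem becomes
\begin{equation}\label{PDE}
\begin{cases}
x^{-a}\operatorname{div}_{\bar g}(x^a\nabla_{\bar g}u)=qu,\\[1mm]
x^a\partial_xu=2\nu W'(u)\quad\text{at }x=0,\\[1mm]
(u,\partial_tu)|_{t=0}=(u_{\rm in},\dot u_{\rm in}).
\end{cases}
\end{equation}

Condition \eqref{BC} was proposed by Witten \cite{Wi} and by Berkooz, Sever and Shomer \cite{BSS} to describe multi-trace deformations in the AdS/CFT correspondence. It also underlies the designer gravity of Hertog and Horowitz \cite{HH}. A polynomial $W$ of degree $p$ is called relevant, marginal or irrelevant according as $p(\frac d2-\nu)$ is less than, equal to or greater than $d$. The problem is \emph{energy-supercritical} when
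\[
p\,(d-1-2\nu)>2(d-1).
\]

Linear boundary conditions have been studied extensively since the work of Breitenlohner and Freedman \cite{BF}. For the linear equation,
\begin{itemize}
\item on exact AdS, the self-adjoint boundary conditions were classified in \cite{IW};
\item on asymptotically AdS spacetimes, the Dirichlet problem is well posed \cite{Ho,Va};
\item for $0<\nu<1$, so are the Neumann and Robin problems, that is, \eqref{BC} with quadratic $W$ \cite{Wa}; see also \cite{GW}.
\end{itemize}
For nonlinear equations in the interior, local well-posedness is known
\begin{itemize}
\item for a class of wave equations with prescribed data at infinity \cite{EK};
\item for the spherically symmetric Einstein--Klein--Gordon system with Robin conditions \cite{HW}.
\end{itemize}
See \cite{WW} for a recent discussion of boundary conditions in AdS.

The result closest to ours comes from contact mechanics. For the flat wave equation in a half-space, which corresponds to $\nu=1/2$, Lebeau and Schatzman \cite{LS} proved uniqueness under a unilateral boundary constraint. They used the sign of the real part of the Dirichlet-to-Neumann symbol. We know of no general well-posedness theorem for \eqref{BC} with non-quadratic $W$.

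This leaves the following question: {\bf do multi-trace boundary conditions determine a unique global evolution, even when they are irrelevant or supercritical?} We show that for $\nu<1/2$ they do, for every polynomial $W$ that is bounded below.

\medskip
{\bf Notations.}
\begin{enumerate}
\item[1.] $L^2_a$ and $H^1_a$ are the usual spaces with the weight $x^a$. We write $\tr u$ for the restriction of $u$ to $x=0$, so that $\alpha=\tr u$; see Lemma \ref{trace}.
\item[2.] For $p\ge2$, $\V=\{v\in H^1_a(\Sigma):\tr v\in L^p(\partial\Sigma)\}$.
\item[3.] A \emph{finite energy solution} on an interval $I$ is a function with $(u,\partial_tu)\in L^\infty_{\rm loc}(I;\V\times L^2_a)$ such that
\begin{equation}\label{weak}
\int_\M x^a\bigl(\bar g^{-1}(\dd u,\dd v)+quv\bigr)\,\dd{\rm vol}_{\bar g}
+2\nu\int_{\partial\M}W'(\tr u)\tr v\,\dd{\rm vol}_{h_0}=0
\end{equation}
for all $v$ that are smooth up to $\partial\M$ and supported in a compact time interval interior to $I$. The pair $(u,\partial_tu)$ is then weakly continuous in time, which gives a meaning to the initial data.
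\item[4.] $\langle z\rangle=(1+|z|^2)^{1/2}$. The constants $c,C>0$, and those implicit in $\lesssim$, never depend on the large parameter $\gamma$ used below.
\end{enumerate}

We can now state our results.

\begin{theorem}\label{thm1}
Let $p\ge2$, $C_0>0$, and let $W\in C^1(\R)$ satisfy
\begin{equation}\label{W0}
|W'(\alpha)|\le C_0(1+|\alpha|^{p-1}),\qquad W(\alpha)\ge-C_0(1+\alpha^2).
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(A)] $\nu<\frac12$, the function $W'(\alpha)+C_0\alpha$ is nondecreasing, and
\[
W(\alpha)\ge C_0^{-1}|\alpha|^p-C_0(1+\alpha^2);
\]
\item[(B)] $(p-2)(d-1-2\nu)\le2\nu$, and
\[
|W'(\alpha_1)-W'(\alpha_2)|\le C_0(1+|\alpha_1|+|\alpha_2|)^{p-2}|\alpha_1-\alpha_2|.
\]
\end{itemize}
Then for all $(u_{\rm in},\dot u_{\rm in})\in\V\times L^2_a$, problem \eqref{PDE} has a finite energy solution on $\R$, which is unique on every interval containing $0$. It satisfies
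\[
(u,\partial_tu)\in C(\R;\V\times L^2_a),
\]
and for each $t$ the solution map is continuous on $\V\times L^2_a$. The energy identity \eqref{energy} holds. In particular, the energy is conserved if $g$ does not depend on $t$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\frac12<\nu<1$ and $W(\alpha)=\frac23\max(\alpha,0)^{3/2}$. Suppose that $\partial\Sigma=\mathbb T^{d-1}$ and that $h_x=-\dd t^2+|\dd y'|^2$ for $0\le x\le2$. Then for some $T>0$ there are two different finite energy solutions on $[0,T]$ with the same initial data.
\end{theorem}

\begin{remark}
Let $W$ be a polynomial that is bounded below. Theorem \ref{thm1} applies
\begin{itemize}
\item for every degree and every $d$, if $\nu<1/2$;
\item for every degree and every $\nu$, if $d=2$;
\item for every $d$ and $\nu$, if $W$ is relevant or marginal.
\end{itemize}
For the last item, degree $p\ge4$ forces either $d=2$, or $d=3$ and $\nu\ge3/4$. In the latter case $p-2\le4\nu/(3-2\nu)$, which implies {\rm(B)}.
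\end{remark}

\begin{remark}
The proof of uniqueness is local and uses no lower bound on $W$. It therefore also covers the marginal potential $W=f\alpha^3$ with $d=3$ and $\nu=1/2$.
\end{remark}

\begin{remark}
The convex potential in Theorem \ref{thm2} meets all the requirements on $W$ in {\rm(A)}, with $p=2$. So the threshold $1/2$ in {\rm(A)} cannot be raised. We do not settle the endpoint $\nu=1/2$ of {\rm(A)}, nor the case of polynomials outside {\rm(B)} when $\nu>1/2$.
\end{remark}

\section{Outline of the proof}

\subsection{The equation for a difference}

Existence follows from the energy bound by compactness, so the main issue is uniqueness. Let $u_1,u_2$ be two solutions with traces $\alpha_1,\alpha_2$. Their difference $w$ solves the linear equation in \eqref{PDE}, with the boundary condition
\begin{equation}\label{diff}
x^a\partial_xw=Vw,\qquad
V=2\nu\,\frac{W'(\alpha_1)-W'(\alpha_2)}{\alpha_1-\alpha_2},
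\end{equation}
where $V=0$ if $\alpha_1=\alpha_2$. In case (A) the coefficient $V$ is too singular to be treated as a perturbation, and we use only that $V\ge-2\nu C_0$. The multiplier $\partial_tw$ cannot exploit this sign. We need a multiplier whose trace is a positive multiple of $\tr w$, and which still gives a coercive estimate in the interior.

\subsection{Key ideas}

Take first the Poincar\'e metric $\bar g=\dd x^2-\dd t^2+|\dd y'|^2$. After a Laplace--Fourier transform in $(t,y')$, forward solutions satisfy $\hat\beta=-c(s^2+|\xi|^2)^\nu\hat\alpha$; see \cite{EGV}. The function $(s^2+|\xi|^2)^\nu$ has positive real part for all $\re s>0$ exactly when $\nu\le1/2$. This is the mechanism of \cite{LS}. On a curved, time-dependent background there is no such formula, and the glancing rays make a parametrix delicate.

We obtain the sign from the generator $A$ of dilations in $x$. Functions of $A$ commute with every operator acting along the boundary. Soffer \cite{So} showed that $\tanh(A/R)$ has a nonnegative commutator with $-\Delta$ and with certain repulsive potentials. Zhang \cite{Zh} used $\arctan(A/4)$, whose commutator decays only like $\langle A\rangle^{-2}$, in a modified energy for Poiseuille flow. We need both functions.

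{\bf The first point is that $G(A)$ multiplies the trace by the value of $G$ at the imaginary point $-i(1-\nu)$.} When $\nu<1/2$, a shifted hyperbolic tangent makes this value purely imaginary while $G$ stays bounded above and below on the real line. The boundary term then becomes $\int V(\tr w)^2$. Adding a small multiple of the arctangent makes the positive commutator stable under non-analytic perturbations of the coefficients.

The term of order $x^2$ in \eqref{FG} can bend rays back towards the boundary, as it does in global AdS. Its commutator is of top order and may have the wrong sign. {\bf The second point is that this sign can be reversed locally by a change of variables $y\mapsto y+x^2Sy$.} In the new coordinates, the normal part and the curvature part of the operator both have positive commutators. The resulting estimate is Proposition \ref{main}.

\section{The dilation multiplier}

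\subsection{Functions of the dilation generator}

Let $\sigma=1-\nu$. The group $f\mapsto\e^{\sigma s}f(\e^sx)$ is unitary on $L^2_a(\R_+)$, and its generator is $A=-i(x\partial_x+\sigma)$. The Mellin transform diagonalizes $A$:
\begin{equation}\label{mellin}
K(A)f(x)=\frac1{2\pi}\int_\R K(\lambda)\tilde f(\lambda)x^{i\lambda-\sigma}\dd\lambda,\qquad
\tilde f(z)=\int_0^\infty f(x)x^{\sigma-iz}\frac{\dd x}{x}.
\end{equation}
From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2_a$.

Since $|a|<1$, both $x^a$ and $x^{-a}$ are integrable near $0$. Hence $f\mapsto f(0)$ is continuous on $H^1_a(\R_+)$. The functions in $C_c^\infty([0,\infty))$ that are constant near $0$ are dense in this space.

\begin{lemma}\label{shift}
Let $K$ be bounded and holomorphic in a neighborhood of the strip $|\im z|\le1$. Then $K(A)$ is bounded on $H^1_a(\R_+)$, and
\begin{equation}\label{sh}
\partial_xK(A)f=K(A-i)\partial_xf,\qquad (K(A)f)(0)=K(-i\sigma)f(0).
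\end{equation}
If $f\in L^2_a$ has bounded support, then $xK(A)f=K(A+i)(xf)$.
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty([0,\infty))$ constant near $0$. Then
\[
\tilde f(z)=-\frac1{\sigma-iz}\int_0^\infty f'(x)x^{\sigma-iz}\dd x .
\]
This function decays rapidly as $|\re z|\to\infty$ in the strip. Its only possible pole is at $-i\sigma$, with residue $if(0)$. Moving the contour in \eqref{mellin} to $\im z=-1$ gives
\[
K(A)f(x)=K(-i\sigma)f(0)+\frac{1}{2\pi}\int_\R K(\lambda-i)\tilde f(\lambda-i)x^{i\lambda+\nu}\dd\lambda .
\]
The integral is $O(x^\nu)$, which proves the second identity in \eqref{sh}. The first follows by differentiation, because $f'$ has Mellin transform $(i\lambda+\nu)\tilde f(\lambda-i)$. Moving the contour to $\im z=1$ proves the last claim.
\end{proof}

\begin{lemma}\label{trace}
For $f\in H^1_a(\R_+)$ and $\mu>0$,
\begin{equation}\label{tr}
\mu^{2\nu}|f(0)|^2\lesssim\|\langle A\rangle^{-1}\partial_xf\|^2+\mu^2\|f\|^2 .
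\end{equation}
\end{lemma}

\begin{proof}
Rescaling the bound $|f(0)|\lesssim\|f\|_{H^1_a}$ gives $\mu^{2\nu}|f(0)|^2\lesssim\|\partial_xf\|^2+\mu^2\|f\|^2$. Apply this to $(A-2i)^{-1}f$ and use \eqref{sh}.
\end{proof}

After a Fourier transform along the boundary, \eqref{tr} shows that $\tr$ maps $H^1_a(\Sigma)$ into $H^\nu(\partial\Sigma)$. It also gives, for every $\varepsilon>0$,
\begin{equation}\label{treps}
\|\tr v\|_{L^2}\le\varepsilon\|v\|_{H^1_a}+C_\varepsilon\|v\| .
\end{equation}
The embedding $H^1_a(\Sigma)\subset L^2_a(\Sigma)$ is compact, since $\int_{x<\varepsilon}x^av^2\lesssim\varepsilon^{1+a}\|v\|^2_{H^1_a}$.

\subsection{Choice of the symbol}

The next lemma is the only place where $\nu<1/2$ is used.

\begin{lemma}\label{G}
There is a function $G$ as in Lemma \ref{shift}, real on $\R$, such that for $\lambda\in\R$ and $|\im z|\le1$,
\begin{equation}\label{Gp}
G(\lambda)\ge c,\qquad \im G(\lambda+i)\ge c\langle\lambda\rangle^{-2},\qquad |G'(z)|\le C\langle z\rangle^{-2}.
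\end{equation}
Moreover $G(i\sigma)=b_0+ib_1$ with $b_0\in\R$ and $b_1>0$. If $\nu<1/2$, we can take $b_0=0$.
\end{lemma}

\begin{proof}
As in \cite{Zh}, we use
\[
\im\arctan\frac{\lambda+i}{4}=\frac14\log\frac{\lambda^2+25}{\lambda^2+9}\ge\frac{4}{\lambda^2+25}.
\]
Also, $\arctan(i\sigma/4)$ is a positive multiple of $i$. For $\nu\ge1/2$ it suffices to take $G(z)=\pi+\arctan(z/4)$.

If $\nu<1/2$, then $\sigma>1/2$, and we can fix $\theta$ with $\pi/(2\sigma)<\theta<\pi$. Put
\[
\ell=-\tfrac12\cos(\theta\sigma)>0,\qquad G_0(z)=\frac{\e^{\theta z}}{1+\ell\e^{\theta z}} .
\]
The poles of $G_0$ lie in $|\im z|\ge\pi/\theta>1$. In the strip, $G_0$ is bounded and $G_0'$ decays exponentially. We have
\[
G_0(z)=\frac{\e^{\theta z}+\ell|\e^{\theta z}|^2}{|1+\ell\e^{\theta z}|^2}.
\]
Thus $G_0>0$ on $\R$, $\im G_0>0$ for $0<\im z\le1$, and $c_0:=-\re G_0(i\sigma)>0$. The function
\[
G(z)=c_0+G_0(z)+\frac{c_0}{4}\arctan\frac z4
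\]
has all the stated properties.
\end{proof}

\subsection{Commutators with variable coefficients}

For $r\in C_c^\infty([0,\infty))$, set
\[
|r|_*=\sum_{j=1}^5\int_0^\infty|(x\partial_x)^jr|\,\frac{\dd x}{x}.
\]

\begin{lemma}\label{comx}
Let $K$ be smooth on $\R$ with $|K'(\lambda)|\lesssim\langle\lambda\rangle^{-2}$. Then
\[
\|\langle A\rangle[r,K(A)]\langle A\rangle\|+\|\langle A\rangle^{-1}r\langle A\rangle\|\lesssim|r|_* .
\]
\end{lemma}

\begin{proof}
Under the unitary map $f\mapsto\e^{\sigma s}f(\e^s)$, the operator $A$ becomes $-i\partial_s$, and $r$ becomes multiplication by $r_0(s)=r(\e^s)$. The second bound holds because $\|r_0\|_{W^{1,\infty}}\lesssim|r|_*$.

In Fourier variables, the commutator has the kernel
\[
\frac{i}{2\pi}\,\frac{K(\lambda)-K(\lambda')}{\lambda-\lambda'}\;\widehat{r_0'}(\lambda-\lambda').
\]
The difference quotient is $O(\langle\lambda-\lambda'\rangle^2\langle\lambda\rangle^{-1}\langle\lambda'\rangle^{-1})$, and $|\widehat{r_0'}(\mu)|\lesssim|r|_*\langle\mu\rangle^{-4}$. Schur's test gives the first bound.
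\end{proof}

We now work on $\R_+\times\R^d$ with variables $(x,y)$, where $y=(t,y')$. Let $\zeta=(\tau,\xi)$ be dual to $y$. For $\gamma\ge1$ and $0<\delta<1$, define the Fourier multipliers
\[
\Lambda=(|\zeta|^2+\gamma^2)^{1/2},\qquad H=\frac{\tau}{(\tau^2+\delta^2\Lambda^2)^{1/2}} .
\]
They commute with $x$, $\partial_x$ and $A$. Their symbols satisfy
\begin{equation}\label{Hp}
|H|\le1,\qquad \tau H\ge|\tau|-\delta\Lambda,\qquad |\nabla_\zeta H|\le C_\delta\Lambda^{-1}.
\end{equation}

\begin{lemma}\label{comy}
Let $\psi\in C_c^\infty(\R^d)$. Then
\[
\|\Lambda^{-1/2}\psi\Lambda^{1/2}\|\le\|\psi\|_{L^\infty}+C_\psi\gamma^{-1},\qquad
\|\Lambda^{1/2}[\psi,H]\Lambda^{1/2}\|\le C_{\psi,\delta}.
\]
The same bounds hold for $\psi\in C_c^\infty([0,\infty)\times\R^d)$.
\end{lemma}

\begin{proof}
We have
\[
\Bigl|\frac{\Lambda(\zeta')^{1/2}}{\Lambda(\zeta)^{1/2}}-1\Bigr|\le\frac{|\zeta-\zeta'|}{\gamma},\qquad
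|H(\zeta)-H(\zeta')|\le\frac{C_\delta\langle\zeta-\zeta'\rangle^2}{\Lambda(\zeta)^{1/2}\Lambda(\zeta')^{1/2}} .
\]
Since $\hat\psi$ decays rapidly, uniformly in $x$, Schur's test applies for each $x$.
\end{proof}

\section{Linear estimates near the conformal boundary}

In this section we study bilinear forms on $\R_+\times\R^d$ of the type
\begin{equation}\label{B}
B(w,v)=\langle\g\,\partial w,\partial v\rangle+\langle\mathsf b\cdot\partial w+qw,v\rangle,\qquad\partial=(\partial_x,\nabla_y).
\end{equation}
The coefficients are real and smooth near the origin. With $X=(\partial_x,x\nabla_y)$, we require
\begin{equation}\label{normal}
\g\,\partial w\cdot\partial v=\partial_xw\,\partial_xv+k(y)\nabla_yw\cdot\nabla_yv-x^2\nabla_yw\cdot\nabla_yv+r(x,y)Xw\cdot Xv .
\end{equation}
Here the dot product is Euclidean, and $k,r$ are smooth symmetric matrices with
\[
k(0)=\eta:=\operatorname{diag}(-1,1,\dots,1),\qquad r(0,0)=0 .
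\]
We write
\[
B_\gamma(f,v)=B(\e^{\gamma t}f,\e^{-\gamma t}v)
\]
and
\[
P(f)=\|\langle A\rangle^{-1}Xf\|^2,\qquad
\|f\|_\gamma^2=\|\Lambda^{1/2}f\|^2+\|\Lambda^{-1/2}\partial_xf\|^2 .
\]

\begin{proposition}\label{main}
Let $b_0,b_1$ be as in Lemma \ref{G}. There are $\rho,\delta,\gamma_0>0$ and operators $M=M_\gamma$, $\gamma\ge\gamma_0$, with the following properties. They preserve real functions, they are bounded on $L^2_a$ and on $H^1_a$ uniformly in $\gamma$, and
\begin{equation}\label{Mtr}
\tr Mf=(b_1+ib_0H)\tr f .
\end{equation}
For every real $f\in H^1_a$ supported in $\{|(x,y)|<\rho\}$,
\begin{equation}\label{coer}
B_\gamma(f,Mf)\ge c\bigl(P(f)+\gamma\|f\|_\gamma^2+\gamma^{\nu}\|\Lambda^{\nu/2}\tr f\|_{L^2}^2\bigr).
\end{equation}
\end{proposition}

Before the proof, we check that every metric \eqref{FG} can be brought to the form \eqref{normal}. The same change of variables makes the initial surface convex, as in Holmgren's argument.

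\begin{lemma}\label{coord}
Let $z_0\in\partial\M$. On a neighborhood $\mathcal O$ of $z_0$ there are coordinates $(x,\tilde y)$, centered at $z_0$, in which the matrix $\g=\bar g^{-1}$ has the form \eqref{normal}. Moreover $\tilde y^0\ge0$ on $\mathcal O\cap\{t\ge t(z_0)\}$, and the sets
\[
\mathcal O\cap\{t\ge t(z_0),\ \tilde y^0\le\varepsilon\}
\]
shrink to $z_0$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Choose coordinates $y=(y^0,y')$ on $\partial\M$, centered at $z_0$, such that $y^0$ is a positive multiple of $t-t(z_0)$ and $h_0^{-1}(0)=\eta$. By \eqref{FG}, $h_x^{-1}=h_0^{-1}(y)+x^2k_1(x,y)$ with $k_1$ smooth. Put
\[
S=-\tfrac12\bigl(I+k_1(0,0)\bigr)\eta,\qquad
\tilde y=\Psi(x,y)=y+x^2Sy+(|y'|^2+x^3)e_0 ,
\]
where $e_0=(1,0,\dots,0)$.

In the coordinates $(x,\tilde y)$ we have $\g^{xx}=1$. The mixed entries are $\partial_x\Psi=x(2Sy+3xe_0)$, which is $x$ times a function vanishing at the origin. The tangential block is
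\[
\partial_x\Psi\,(\partial_x\Psi)^T+\partial_y\Psi\;h_x^{-1}\,(\partial_y\Psi)^T .
\]
Since $\Psi$ and $h_x$ have no term linear in $x$, this block equals $k(\tilde y)+x^2k_2(x,\tilde y)$, with $k_2$ smooth and $k(0)=\eta$. Along $\tilde y=0$ we have $y=O(x^3)$. Hence $\partial_x\Psi=O(x^2)$ and $\partial_y\Psi=I+x^2S+O(x^3)$ there, and
\[
k_2(0,0)=k_1(0,0)+S\eta+\eta S^T=-I .
\]
This proves \eqref{normal}.

Finally, near the origin and for $y^0\ge0$,
\[
|x^2Sy|\le Cx^2y^0+\tfrac12|y'|^2+Cx^4 .
\]
Therefore $\tilde y^0\ge\frac12(y^0+|y'|^2+x^3)$, which gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $G_{\rm e}$ and $G_{\rm o}$ be the even and odd parts of $G$. Define
\[
N(z)=G_{\rm o}(z)+HG_{\rm e}(z),\qquad Z(z)=\frac{z^2+\sigma^2}{z^2+4},
\]
and, with $\kappa\in(0,1]$ to be chosen,
\[
M_1=iN(A),\qquad M_2=\gamma\Lambda^{-1}Z(A),\qquad M=M_1+\kappa M_2 .
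\]
Complex conjugation reverses the signs of $A$ and $H$, so $M_1$ and $M_2$ preserve real functions. The operator $M_1$ is skew-adjoint and $M_2$ is self-adjoint. Lemma \ref{shift} gives the uniform bounds. It also gives \eqref{Mtr}, because $Z(-i\sigma)=0$, $G_{\rm e}(-i\sigma)=b_0$ and $G_{\rm o}(-i\sigma)=-ib_1$.

By \eqref{Gp} and \eqref{Hp},
\begin{equation}\label{N1}
\im N(\lambda+i)=\frac{1+H}{2}\im G(\lambda+i)+\frac{1-H}{2}\im G(-\lambda+i)\ge c\langle\lambda\rangle^{-2}.
\end{equation}
Since $G_{\rm e}(\lambda)-|G_{\rm o}(\lambda)|=\min G(\pm\lambda)\ge c$, we also have
\begin{equation}\label{N2}
\tau N(\lambda)\ge c|\tau|-C\delta\Lambda .
\end{equation}

Let $\rho<1$ be small. Only the values of the coefficients on $\supp f$ matter. So whenever we estimate a term containing $k-\eta$, $r$, $\g-\g(0)$, $\mathsf b$ or $q$, we cut that coefficient off smoothly at scale $2\rho$. Then
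\begin{equation}\label{small}
\|\g-\g(0)\|_{L^\infty}+\sup_y|r(\cdot,y)|_*\le C\rho .
\end{equation}
In the rest of the proof, constants without subscripts $\delta,\rho$ are independent of these parameters. We write $\rm Err$ for any quantity such that
\[
|{\rm Err}|\le C(\delta+\rho)\bigl(P(f)+\gamma\|f\|_\gamma^2\bigr)+C_{\delta,\rho}\|f\|_\gamma^2 .
\]

\emph{Step 1: the first multiplier.} With $n=\dd t$, we have
\[
B_\gamma(f,v)=\langle\g(\partial+\gamma n)f,(\partial-\gamma n)v\rangle+\langle\mathsf b\cdot(\partial+\gamma n)f+qf,v\rangle .
\]
Take $v=M_1f$, so that $\|v\|_\gamma\le C\|f\|_\gamma$ by \eqref{sh}. By Lemma \ref{comy}, the lower order part is $\rm Err$. By the same lemma and \eqref{small}, replacing $\g$ by $\g(0)$ in the terms that contain $\gamma$ costs $\rm Err$. Since $\langle f,M_1f\rangle=0$, we obtain
\[
B_\gamma(f,M_1f)=\langle\g\,\partial f,\partial M_1f\rangle+2\gamma\langle\partial_tf,M_1f\rangle+{\rm Err}.
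\]
By \eqref{N2},
\[
2\gamma\langle\partial_tf,M_1f\rangle=2\gamma\langle\tau N(A)f,f\rangle\ge c\gamma\||\tau|^{1/2}f\|^2+{\rm Err}.
\]

It remains to treat the four terms in \eqref{normal}. Write $D=(\im N)(A+i)$. Lemma \ref{shift} gives
\begin{align*}
\langle\partial_xf,\partial_xM_1f\rangle&=\re\langle\partial_xf,iN(A-i)\partial_xf\rangle=\langle D\,\partial_xf,\partial_xf\rangle,\\
-\langle x\nabla_yf,x\nabla_yM_1f\rangle&=-\re\langle x\nabla_yf,iN(A+i)x\nabla_yf\rangle=\langle D\,x\nabla_yf,x\nabla_yf\rangle .
\end{align*}
By \eqref{N1}, the sum of these two terms is at least $cP(f)$.

The matrix $k$ is symmetric and commutes with $A$. Hence, by Lemma \ref{comy},
\[
\langle k\nabla_yf,M_1\nabla_yf\rangle=\tfrac12\langle iG_{\rm e}(A)[k,H]\nabla_yf,\nabla_yf\rangle={\rm Err}.
\]

For the last term put $\Phi=Xf$. By Lemma \ref{shift}, $XM_1f=(M_1+M')\Phi$, where $M'$ is diagonal with entries $iN(A\mp i)-iN(A)$. By \eqref{Gp}, $\langle A\rangle^2M'$ is bounded. Lemma \ref{comx} and \eqref{small} then give
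\[
|\langle r\Phi,M'\Phi\rangle|\le C\rho P(f).
\]
Next, $\langle r\Phi,M_1\Phi\rangle=\frac12\langle[r,M_1]\Phi,\Phi\rangle$, where
\[
[r,M_1]=i[r,G_{\rm o}(A)]+iH[r,G_{\rm e}(A)]+i[r,H]G_{\rm e}(A).
\]
The first two summands contribute at most $C\rho P(f)$, by Lemma \ref{comx} applied for each $y$. The third contributes at most $C_{\delta,\rho}\|\Lambda^{-1/2}\Phi\|^2\le C_{\delta,\rho}\|f\|_\gamma^2$, by Lemma \ref{comy}. Altogether,
\begin{equation}\label{I}
B_\gamma(f,M_1f)\ge c_1\bigl(P(f)+\gamma\||\tau|^{1/2}f\|^2\bigr)+{\rm Err}.
\end{equation}

\emph{Step 2: the second multiplier.} We have
\[
\|\Lambda^{1/2}(\partial-\gamma n)M_2f\|\le C\gamma\|f\|_\gamma,\qquad\|\Lambda^{1/2}M_2f\|\le C\|f\|_\gamma .
\]
By Lemma \ref{comy} and \eqref{small}, we may therefore replace $\g$ by $\g(0)$ and drop the lower order part, at the cost of $\rm Err$. Since $\langle\partial_tf,M_2f\rangle=0$ and $|\xi|^2+\gamma^2-\tau^2=\Lambda^2-2\tau^2$, we get
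\begin{align*}
B_\gamma(f,M_2f)={}&\gamma\re\langle\Lambda^{-1}Z(A-i)\partial_xf,\partial_xf\rangle\\
&+\gamma\langle(\Lambda-2\tau^2\Lambda^{-1})Z(A)f,f\rangle+{\rm Err}.
\end{align*}
For real $\lambda$ we have $\sigma^2/4\le Z(\lambda)\le1$ and $\re Z(\lambda-i)\ge1-C\langle\lambda\rangle^{-2}$. Using $\gamma\le\Lambda$ and $|\tau|\le\Lambda$, we conclude that
\begin{equation}\label{II}
B_\gamma(f,M_2f)\ge c_2\gamma\|f\|_\gamma^2-C_2\bigl(P(f)+\gamma\||\tau|^{1/2}f\|^2\bigr)+{\rm Err}.
\end{equation}

\emph{Step 3: choice of the parameters.} Take $\kappa=\min(1,c_1/(2C_2))$ and add $\kappa$ times \eqref{II} to \eqref{I}. Fix $\delta$ and $\rho$ small, and then $\gamma_0$ large. The errors are absorbed, and
\[
B_\gamma(f,Mf)\ge c\bigl(P(f)+\gamma\|f\|_\gamma^2\bigr).
\]
The trace term in \eqref{coer} follows from \eqref{tr}, applied for each $\zeta$ with $\mu^2=\gamma\Lambda(\zeta)$.
\end{proof}

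\section{Nonlinear well-posedness}

Write $\dd{\rm vol}_{\bar g}=\dd t\,\dd\mu_t$ and $\dd{\rm vol}_{h_0}=\dd t\,\dd\mu'_t$. Equation \eqref{weak} is the Euler--Lagrange equation of
\[
L_t(u,\partial_tu)=-\frac12\int_\Sigma x^a\bigl(\bar g^{-1}(\dd u,\dd u)+qu^2\bigr)\dd\mu_t-2\nu\int_{\partial\Sigma}W(\tr u)\,\dd\mu'_t .
\]
The corresponding energy is
\[
E_t=\frac12\int_\Sigma x^a\bigl(|\bar g^{tt}|(\partial_tu)^2+\bar g^{jl}\partial_ju\,\partial_lu+qu^2\bigr)\dd\mu_t+2\nu\int_{\partial\Sigma}W(\tr u)\,\dd\mu'_t .
\]
The spatial matrix $(\bar g^{jl})$ is positive definite because $\partial_t$ is timelike. Let $R_t=-\partial_tL_t$, where only the coefficients and measures are differentiated. We write $E_t[u]$ and $R_t[u]$ for the values at $(u(t),\partial_tu(t))$. The energy identity in Theorem \ref{thm1} is
\begin{equation}\label{energy}
E_t[u]-E_s[u]=\int_s^tR_{t'}[u]\,\dd t' .
\end{equation}

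\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: existence.} Smooth functions are dense in $\V$, as one sees by mollifying first along the boundary and then in $x$. Restrict $L_t$ to an increasing sequence of finite dimensional spaces of smooth functions with dense union, and approximate the data in $\V\times L^2_a$. Peano's theorem gives solutions $u_n$ of the restricted equations, and they satisfy \eqref{energy}.

By \eqref{W0} and \eqref{treps}, on a bounded time interval there is a constant $C_1$ such that $E_t+C_1(1+\|u\|^2)$ controls
\[
\|\partial_tu\|^2+\|u\|_{H^1_a}^2+\|W(\tr u)\|_{L^1},
\]
and hence also $|R_t|$. By Gronwall's inequality, the $u_n$ are global and $(u_n,\partial_tu_n)$ is locally bounded in $\V\times L^2_a$. The $L^p$ bound on the trace comes from the lower bound on $W$ in case (A), and from $H^\nu(\partial\Sigma)\subset L^p$ in case (B).

By the equations, the momenta tested against a fixed basis function are locally Lipschitz in $t$, uniformly in $n$. So along a subsequence, $(u_n,\partial_tu_n)(t)$ converges weakly in $\V\times L^2_a$ for every $t$. The traces then converge in $L^2$, and $W'(\tr u_n(t))$ converges weakly in $L^{p/(p-1)}$ to $W'(\tr u(t))$. The limit $u$ is a finite energy solution with the given data. This step works from any initial time and does not use $\nu<1/2$.

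\emph{Step 2: uniqueness.} By time reversal, it suffices to consider two solutions on $[0,T)$ with the same data. Extend their difference $w$ by zero to $t<0$. Then $w$ is locally in $H^1_a(\M)$, and it is a weak solution of the linear problem with the boundary condition \eqref{diff}.

Suppose that $w=0$ for $t<t_0$, where $t_0<T$. We show that $w$ vanishes near every point $z_0\in\{t_0\}\times\Sigma$. Since $\Sigma$ is compact, this implies $w=0$ on $[0,T)$. At interior points the claim is the finite speed of propagation for the linear equation, so let $z_0\in\partial\M$.

Use the coordinates of Lemma \ref{coord}, and call them $(x,t,y')$ again. Dividing the test function by the smooth volume density changes only the first order terms. Hence
\begin{equation}\label{loc}
B(w,v)+\int_{\R^d}V\,\tr w\,\tr v\,\dd y=0
\end{equation}
for smooth $v$ supported in $\mathcal O$, with $B$ as in \eqref{B}--\eqref{normal}. We have $V\tr w\in L^{p/(p-1)}$. By the same mollification as in Step 1, \eqref{loc} holds for all $v\in H^1_a$ that are compactly supported in $\mathcal O$ and have $\tr v\in L^p$.

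By Lemma \ref{coord}, $t\ge0$ on $\supp w\cap\mathcal O$. We can also fix $\varepsilon>0$ such that $\supp w\cap\mathcal O\cap\{t\le2\varepsilon\}$ lies in a compact subset of $\mathcal O\cap\{|(x,y)|<\rho\}$. Let $\chi(t)$ be smooth, equal to $1$ for $t\le\varepsilon$ and to $0$ for $t\ge2\varepsilon$. Put
\[
f=\e^{-\gamma t}\chi w,\qquad f_0=\tr f,\qquad v=\e^{-\gamma t}Mf,
\]
where $f$ is extended by zero outside $\mathcal O$.

By \eqref{Mtr} and Mikhlin's multiplier theorem, $\tr v\in L^p_{\rm loc}$. So $\chi v$ is admissible in \eqref{loc}, after a cutoff that changes neither term. The difference $B(\chi w,v)-B(w,\chi v)$ involves only the region $t\ge\varepsilon$, and it is bounded by
\[
C\e^{-\gamma\varepsilon}\bigl(\|Mf\|_{H^1_a}+\gamma\|Mf\|\bigr)\le C\gamma\e^{-\gamma\varepsilon}.
\]
Proposition \ref{main} now yields
\begin{equation}\label{key}
c\gamma^2\|f\|^2+c\gamma^\nu\|\Lambda^{\nu/2}f_0\|_{L^2}^2+\int_{\R^d}Vf_0\,(b_1+ib_0H)f_0\,\dd y\le C\gamma\e^{-\gamma\varepsilon}.
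\end{equation}

In case (A) we have $b_0=0$, $b_1>0$ and $V\ge-2\nu C_0$. The integral in \eqref{key} is therefore at least $-C\|f_0\|^2_{L^2}$.

In case (B), the traces $\alpha_1,\alpha_2$ are locally bounded in time with values in $H^\nu(\partial\Sigma)$. Sobolev embedding and the condition on $p$ show that $V\in L^\infty_tL^{(d-1)/\nu}(\partial\Sigma)$, in the original coordinates. The space $H^{\nu/2}(\R^d)$ is locally invariant under changes of coordinates, and it embeds in $L^2_tL_{y'}^{2(d-1)/(d-1-\nu)}$. By H\"older's inequality and $|H|\le1$, the integral is at most $C\|\Lambda^{\nu/2}f_0\|^2_{L^2}$ in absolute value.

In both cases the second term in \eqref{key} absorbs the loss when $\gamma$ is large. Hence
\[
\int_{\mathcal O\cap\{t<\varepsilon/2\}}x^aw^2\le\e^{\gamma\varepsilon}\|f\|^2\le C\gamma^{-1}.
\]
Letting $\gamma\to\infty$, we find that $w=0$ near $z_0$.

\emph{Step 3: continuity and the energy identity.} We first record a fact about weak limits. Let $\mathbf v_n=(v_n,\dot v_n)$ converge weakly to $\mathbf v=(v,\dot v)$ in $\V\times L^2_a$, and set
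\[
\Delta_n=\|\mathbf v_n-\mathbf v\|^2_{H^1_a\times L^2_a}+\|W(\tr v_n)-W(\tr v)\|_{L^1}.
\]
Then $v_n\to v$ in $L^2_a$ and $\tr v_n\to\tr v$ in $L^2$. By \eqref{W0} and Vitali's theorem, the negative part of $W(\tr v_n)-W(\tr v)$ tends to zero in $L^1$. Expanding the quadratic terms, we get
\begin{equation}\label{defect}
\Delta_n+|R_t(\mathbf v_n)-R_t(\mathbf v)|\le C\bigl(E_t(\mathbf v_n)-E_t(\mathbf v)\bigr)+o(1).
\end{equation}
In particular, $E_t$ is weakly lower semicontinuous. If $\Delta_n\to0$, then $\mathbf v_n\to\mathbf v$ strongly in $\V\times L^2_a$. This uses Vitali's theorem in case (A) and Sobolev embedding in case (B).

Now let $s,t$ lie in a fixed bounded interval. By uniqueness, $u$ is the limit of the approximations $u_n$ of Step 1 started at time $s$. Lower semicontinuity gives $E_t[u]\le E_s[u]+C|t-s|$. Exchanging $s$ and $t$, we see that $E_t[u]$ is locally Lipschitz. Weak continuity and \eqref{defect} then give $(u,\partial_tu)\in C(\R;\V\times L^2_a)$.

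For the same approximations, set
\[
\Theta(t)=\limsup_{n\to\infty}\bigl(E_t[u_n]-E_t[u]\bigr).
\]
The Lipschitz bounds give $0\le\Theta(t)\le C|t-s|$. By \eqref{energy} for $u_n$, \eqref{defect} and Fatou's lemma,
\[
E_t[u]-E_s[u]-\int_s^tR_{t'}[u]\,\dd t'\le C\Bigl|\int_s^t\Theta\Bigr|\le C|t-s|^2 .
\]
Exchanging $s$ and $t$ gives the same bound for the absolute value of the left side. Subdividing the interval proves \eqref{energy}.

Finally, let $u_n$ be solutions whose data converge to those of $u$. By the compactness argument of Step 1 and uniqueness, $(u_n,\partial_tu_n)(t)$ converges weakly to $(u,\partial_tu)(t)$ for every $t$. Define $\Theta$ as above. Then \eqref{energy} and \eqref{defect} give $\Theta(t)\le C|\int_0^t\Theta|$. So $\Theta=0$, and the convergence is strong.
\end{proof}

\section{Non-uniqueness above the threshold}

For $\nu>1/2$, the kernel of the Neumann-to-Dirichlet map vanishes at time zero. A short pulse at the boundary then has almost no effect on itself. We use a sequence of pulses accumulating at $t=0$, as in the classical examples of non-uniqueness for rigid impacts \cite{Sc,Ba}. See \cite{St} for related convolution problems.

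\begin{proof}[Proof of Theorem \ref{thm2}]
For $x\le2$ we have $q=0$. For functions independent of $y'$, the equation reads
\begin{equation}\label{EPD}
\partial_t^2u=\partial_x^2u+ax^{-1}\partial_xu .
\end{equation}

\emph{Step 1: the difference.} Let $\varphi_\varepsilon\ge0$ be smooth, with support in $[1,1+\varepsilon]$ and integral $1$. Set
\[
\beta_0(t)=\sum_{j\in\mathbb Z}(-1)^j2^{8j}\varphi_\varepsilon(2^{-j}t),\qquad I_j=2^j[1,1+\varepsilon].
\]
Then $\beta_0\in C^7(\R)$ vanishes for $t\le0$, and $\beta_0(2t)=-2^8\beta_0(t)$. Define
\[
w(t,x)=-c_\nu\int_x^\infty(s^2-x^2)^{\nu-\frac12}\beta_0(t-s)\,\dd s .
\]
The kernel $\mathbf 1_{t>x}(t^2-x^2)^{\nu-1/2}$ solves \eqref{EPD} in the sense of distributions for $x>0$. Hence so does $w$, and $w=0$ for $t\le x$. Since $\frac12<\nu<1$,
\[
x^a\partial_xw=c_\nu(2\nu-1)\int_1^\infty(s^2-1)^{\nu-\frac32}\beta_0(t-xs)\,\dd s
\]
with an integrable weight. We choose $c_\nu>0$ so that the limit as $x\to0$ is $2\nu\beta_0(t)$. The trace of $w$ is
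\[
\omega(t)=-c_\nu\int_0^t(t-s)^{2\nu-1}\beta_0(s)\,\dd s .
\]
It belongs to $C^7(\R)$ and satisfies $\omega(2t)=-2^{8+2\nu}\omega(t)$.

On $I_0$, the pulse with $j=0$ contributes $O(\varepsilon^{2\nu-1})$. Therefore, uniformly on $I_0$ as $\varepsilon\to0$,
\[
\omega\longrightarrow c_\nu\sum_{j\ge1}(-1)^{j+1}2^{-9j}(1-2^{-j})^{2\nu-1}>0 .
\]
Fix $\varepsilon$ small enough that $\omega>0$ on $I_0$. By scaling, $(-1)^j\omega\ge ct^{8+2\nu}$ on $I_j$, while $\beta_0^2\le Ct^{16}$. So there is $T\in(0,\frac14)$ such that
\begin{equation}\label{sign}
(-1)^j\omega\ge\beta_0^2\quad\text{on }I_j\cap[0,T],\text{ for all }j .
\end{equation}

\emph{Step 2: the boundary values.} Choose a smooth function $\vartheta:(0,\infty)\to[0,1]$ with $\vartheta(2t)=\vartheta(t)$, equal to $1$ on every $I_j$ and supported where $\omega\ne0$. With $C_3=\sup_{t>0}t^{-8-2\nu}|\omega|$, put
\[
\psi=\vartheta\min(\omega,0)-(1-\vartheta)C_3t^{8+2\nu}\quad\text{for }t>0,
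\]
and $\psi=0$ for $t\le0$. Then $\psi\in C^7(\R)$ and $\psi\le\min(\omega,0)$, with equality on every $I_j$. Define
\[
\alpha_1=\beta_0^2+\psi,\qquad\alpha_2=\alpha_1-\omega,\qquad\beta_1=\max(\beta_0,0).
\]
These functions are $C^7$, since $\beta_1$ is the sum of the even pulses. By \eqref{sign}, for $t\le T$:
\begin{itemize}
\item on $I_j$ with $j$ even, $\alpha_1=\beta_0^2$ and $\alpha_2\le0$;
\item on $I_j$ with $j$ odd, $\alpha_2=\beta_0^2$ and $\alpha_1\le0$;
\item elsewhere, $\alpha_1\le0$ and $\alpha_2\le0$.
\end{itemize}
Since $W'(\alpha)=\max(\alpha,0)^{1/2}$, it follows that
\begin{equation}\label{match}
W'(\alpha_1)=\beta_1,\qquad W'(\alpha_2)=\beta_1-\beta_0\qquad\text{for }t\le T.
\end{equation}

\emph{Step 3: the two solutions.} Cut off $\alpha_1$ and $\beta_1$ smoothly for $t\ge1$. Let $\mathsf j_\mu(z)=\Gamma(1+\mu)(2/z)^\mu J_\mu(z)$ be the normalized Bessel function, and set
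\[
u_1(t,x)=\frac1{2\pi}\int_\R\e^{i\tau t}\bigl(\hat\alpha_1(\tau)\,\mathsf j_{-\nu}(\tau x)+x^{2\nu}\hat\beta_1(\tau)\,\mathsf j_\nu(\tau x)\bigr)\dd\tau,\qquad u_2=u_1-w .
\]
The functions $\mathsf j_{\pm\nu}$ are even and entire, with value $1$ at the origin. They and their derivatives are $O(\langle z\rangle^{1/2})$ on $\R$, while $\hat\alpha_1,\hat\beta_1=O(\langle\tau\rangle^{-7})$. So $u_1$ solves \eqref{EPD}, with $u_1=\alpha_1$ and $x^a\partial_xu_1=2\nu\beta_1$ at $x=0$.

Both $u_1$ and $u_2$ have bounded first derivatives on $[0,T]\times(0,2]$. By \eqref{match}, both satisfy the boundary condition in \eqref{PDE}. They agree for $t\le x$, so they have the same data at $t=0$.

Multiply these data by a cutoff equal to $1$ for $x\le1$ and supported in $x<2$. Let $v$ be a solution with the resulting data, given by Step 1 of the proof of Theorem \ref{thm1}. By finite speed of propagation in the interior, $v=u_1=u_2$ on $\{t<x<1-t\}$. For $i=1,2$, the function equal to $u_i$ on $\{x\le\frac12\}$ in the collar and to $v$ elsewhere is therefore a finite energy solution on $[0,T]$. These two solutions have the same data, and their traces differ by $\omega\not\equiv0$.
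\end{proof}

\end{document}
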